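# On the Paschos–Wolfenstein Relationship for Integrated Nuclear Cross Sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** The QCD correction to the Paschos–Wolfenstein relationship for a non-isoscalar target is usually quoted, up to order $\alpha_s^3$, with all parton distributions taken at one scale. We show that for total cross sections this series is incomplete already at first order. We integrate over phase space with the full $Q^2$ dependence, using an all-order recursion valid for any nucleus, neutrino flux and cut on hadronic energy, and evaluate the result through $\alpha_s^3$. For total cross sections the first-order coefficient changes from $8/9$ to $2$, and the next two also roughly double. The cancellation of perturbative corrections previously found for iron is lost.

---

Neutrinos scatter inelastically from nuclei through the charged current (CC) and the neutral current (NC). Paschos and Wolfenstein (PW) [1] showed that the neutrino–antineutrino asymmetries of the two processes determine $s_W^2=\sin^2\theta_W$:

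$$
R^-=\frac{\sigma^\nu_{\rm NC}-\sigma^{\bar\nu}_{\rm NC}}{\sigma^\nu_{\rm CC}-\sigma^{\bar\nu}_{\rm CC}}=\frac12-s_W^2+\delta R^- . \tag{1}
$$

The term $\delta R^-$ vanishes in the limit of weak-isospin symmetry. In iron, the target of the NuTeV experiment [2], the neutron excess makes it about $-0.013$. Kulagin [3] found that nuclear binding and Fermi motion enhance it by 5.5%, while the perturbative corrections for total cross sections nearly cancel.

The perturbative corrections were obtained at next-to-leading order (NLO) in Refs. [4,5], and at second and third order in Refs. [5–7]. These calculations, like Ref. [3], assign one value of $Q^2$ to the whole phase space. The influence of scaling violation on total cross sections has long been known [8]. Dobrescu and Ellis [9] noted that it affects NC/CC ratios at order $\alpha_s$, but did not evaluate it. It is contained implicitly in the numerical NLO integrations of Ref. [10]. In this paper we calculate it analytically and obtain the target-independent coefficients through third order.

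We work at leading twist with two doublets of massless quarks, as in Ref. [6]. Electroweak corrections, target mass effects and $Q^2/M_W^2$ are neglected. Let $q_0$ be the sum of the four valence distributions $q-\bar q$ of the target, and $q_1$ the difference between the up-type and down-type ones. With $x_I=\int dx\,x\,q_I$ and $\alpha=\alpha_s/\pi$, the result of Ref. [6] reads, to first order in $x_1/x_0$,

$$
\delta R^-=\frac{x_1}{x_0}\left[(1-2s_W^2)\,\rho_{\rm fix}-\frac{s_W^2}{3}\right],\qquad
\rho_{\rm fix}=1+\frac49\,\alpha+2.36\,\alpha^2+16.1\,\alpha^3 . \tag{2}
$$

To state our result we start from the differential cross sections. Let $M$ be the nucleon mass, $E$ the beam energy, $s=2ME$, $Q^2=sxy$ and $Y_\pm=1\pm(1-y)^2$. In units of $G_F^2s/2\pi$ the $\nu-\bar\nu$ differences are

$$
\frac{d^2\sigma^-_{\rm CC}}{dx\,dy}=Y_-F_0-\left(Y_+G_2-y^2G_L\right),\qquad
\frac{d^2\sigma^-_{\rm NC}}{dx\,dy}=Y_-\left[\left(\tfrac12-s_W^2\right)F_0-\frac{s_W^2}{3}F_1\right]. \tag{3}
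$$

Here $F_I=x\,C_3\otimes q_I$ and $G_i=x\,C_i\otimes q_1$. The coefficient functions $C_i$ are those whose odd moments are given by the operator product expansion [11]. The function $F_0$ also includes the diagrams with both currents on one closed quark loop, which enter NC and CC scattering in the ratio $\frac12-s_W^2$.¹

We define

$$
\sigma_I=\int dx\,dy\,Y_-F_I,\qquad \epsilon=\frac{\sigma_1}{\sigma_0},\qquad
\rho=\frac{1}{2\sigma_1}\int dx\,dy\left(Y_+G_2-y^2G_L\right),
$$

and denote by $\langle\alpha^n\rangle$ the average of $\alpha^n(Q^2)$ with the weight $Y_-F_1$. Equation (3) gives, without any expansion in $\epsilon$,

$$
\delta R^-=\frac{\epsilon}{1-2\rho\,\epsilon}\left[(1-2s_W^2)\,\rho-\frac{s_W^2}{3}\right]. \tag{4}
$$

We shall show that $\rho$ is, to all orders, a linear combination of the $\langle\alpha^n\rangle$ with coefficients independent of the target. For total cross sections,

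$$
\boxed{\;\rho=1+\langle\alpha\rangle+5.467\,\langle\alpha^2\rangle+30.5\,\langle\alpha^3\rangle+O(\alpha^4).\;} \tag{5}
$$

These are identities between power series in the coupling at a fixed scale. The $Q^2$ dependence adds only powers of $\ln x$ and $\ln y$ at each order, so the integrals converge term by term.

We first give an elementary derivation of the NLO term. The coefficient functions contribute $\frac49\alpha$, as in Eq. (2). In addition, the second moment of a valence distribution varies as $1-\frac89\alpha\ln(Q^2/\mu^2)$, and $\ln Q^2=\ln(sx)+\ln y$. The part $\ln(sx)$ is common to the numerator and denominator of $\rho$. The mean of $\ln y$, however, is $-29/24$ with the weight $Y_+$ and $-7/12$ with the weight $Y_-$. Hence $\rho$ gains

$$
-\frac89\,\alpha\left(-\frac{29}{24}+\frac{7}{12}\right)=\frac59\,\alpha ,
$$

and the total is $\alpha$. No choice of the scale in Eq. (2) can supply this term, because $x_1/x_0$ is scale independent at NLO.

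Now we turn to higher orders. Let $a=\alpha_s/4\pi$, with $\beta(a)=da/d\ln Q^2=-\sum_k\beta_ka^{k+2}$. We write Mellin transforms as $g(N)=\int_0^1dz\,z^{N-1}g(z)$. Eliminating $q_1$ in favour of $F_1$ gives, in moment space,

$$
\frac{\partial F_1}{\partial\ln Q^2}=\sum_{k\ge0}a^{k+1}K_k\,F_1,\qquad
G_i=\sum_{n\ge0}a^n r_i^{(n)}F_1 . \tag{6}
$$

Here $r_i=C_i/C_3$, and $K=P+\beta\,\partial_a\ln C_3$ is the physical evolution kernel [12], with $P$ the splitting function for $q_1$.

We integrate over $x$ at fixed energy transfer $\nu=yE$, as is done in the low-$\nu$ method of flux determination [13]. With $\tau=2M\nu$, define

$$
H_n(\tau)=\int dx\,a^n(x\tau)\,F_1(x,x\tau),\qquad D=\tau\frac{d}{d\tau}.
$$

For any kernel $g$, the substitution $x=z\xi$ gives

$$
\int dx\,a^n(x\tau)\int dz\,g(z)\,F_1(x/z,x\tau)=\int dz\,z\,g(z)\,H_n(z\tau)=g(2+D)\,H_n(\tau). \tag{7}
$$

The last step uses $H_n(z\tau)=z^DH_n(\tau)$. A similar shift of the Mellin variable appears in reciprocity-respecting evolution [14]. Differentiating $H_n$ and using Eqs. (6) and (7), we obtain the closed system

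$$
DH_n=\sum_{k\ge0}\left[K_k(2+D)-n\beta_k\right]H_{n+k+1}. \tag{8}
$$

Since $H_n=O(a^n)$, each application of $D$ raises the order by at least one. At any given order, Eq. (8) can therefore be solved downwards from the highest $n$. It expresses $D^jH_n$ through the $H_m$ with $m\ge n+j$, with numerical coefficients. In particular, the Taylor series in $D$ terminate at each order.

The remaining integral is also a function of $D$:

$$
\int dy\,Y(y)\,H(sy)=m(D)\,H(s),\qquad m(D)=\int_0^1dy\,Y(y)\,y^D .
$$

We write $m_+$, $m_-$ and $m_L$ for $Y=Y_+$, $Y_-$ and $y^2$. A flux $\phi(E)$ and an acceptance $A(\nu)$, common to the four cross sections in Eq. (1), are included by taking $s=2ME_0$ at a reference energy $E_0$ and

$$
m(D)=\int dE\,dy\;E\,\phi(E)\,A(yE)\,Y(y)\,(yE/E_0)^D . \tag{9}
$$

The same weight is then used in $\sigma_I$, $\rho$ and the averages.

The quantities $S_n=m_-(D)H_n=\sigma_1\langle a^n\rangle$ also obey Eq. (8), because functions of $D$ commute. Applying Eq. (7) to $G_2$ and $G_L$, we find

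$$
\rho\,\sigma_1=\frac{m_+(D)}{2m_-(D)}\,T_2-\frac{m_L(D)}{2m_-(D)}\,T_L,\qquad
T_i=\sum_n r_i^{(n)}(2+D)\,S_n . \tag{10}
$$

Equation (8) removes every $D$ from the right side and leaves a combination of the $S_n$ with target-independent coefficients. This proves the all-order statement. The fixed-scale approximation amounts to setting $D=0$ in Eq. (10).

We now solve the recursion through $S_3$. All functions are evaluated at $N=2$, primes denote $d/dN$, and $k_n=K_0-n\beta_0$. Equation (8) gives successively

$$
DS_2=k_2S_3,\qquad DS_1=k_1S_2+\lambda_1S_3,\qquad DS_0=k_0S_1+\lambda_0S_2+\omega S_3, \tag{11}
$$

where

$$
\lambda_1=K_1-\beta_1+K_0'k_2,\qquad \lambda_0=K_1+K_0'k_1,\qquad
\omega=K_2+K_1'k_2+K_0'\lambda_1+\tfrac12K_0''k_1k_2 .
$$

In the same way,

$$
T_i=r_i^{(0)}S_0+r_i^{(1)}S_1+\left[r_i^{(2)}+r_i^{(1)\prime}k_1\right]S_2
+\left[r_i^{(3)}+r_i^{(2)\prime}k_2+r_i^{(1)\prime}\lambda_1+\tfrac12r_i^{(1)\prime\prime}k_1k_2\right]S_3 . \tag{12}
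$$

For four flavours $\beta_0=25/3$ and $\beta_1=154/3$. At lowest order $r_2^{(0)}=1$ and $r_L^{(0)}=0$. The one-loop functions are

$$
K_0=\frac43\left[3+\frac{2}{N(N+1)}-4\psi(N+1)-4\gamma_E\right],\quad
r_2^{(1)}=\frac83\left(\frac1N+\frac1{N+1}\right),\quad
r_L^{(1)}=\frac{16}{3(N+1)},
$$

so that $K_0=-32/9$, $K_0'=-2.4767$ and $K_0''=1.2911$.

The other inputs are second moments of published $\overline{\rm MS}$ functions. We write $C_i=\sum_n a^nc_i^{(n)}$ and $P=\sum_k a^{k+1}P_k$. The coefficient functions are the even-$N$ moments of Refs. [11,15] minus the even–odd differences of Refs. [6,7]. The splitting functions are those of Ref. [16].

| | order $a$ | order $a^2$ | order $a^3$ |
|---|---|---|---|
| $C_2$ | $4/9$ | $-3.190$ | $-104.1$ |
| $C_L$ | $16/9$ | $38.852$ | $1069.7$ |
| $C_3$ | $-16/9$ | $-47.359$ | $-1256.4$ |
| $P$ | $-32/9$ | $-35.620$ | $-295.8$ |

We also need four derivatives $g'=\int dz\,z\ln z\,g(z)$:

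$$
c_3^{(1)\prime}=3.412,\qquad P_1'=-19.678,\qquad
\bigl(c_2^{(2)}-c_3^{(2)}\bigr)'=-3.79,\qquad c_L^{(2)\prime}=-1.92 .
$$

The first two follow from the exact functions. The last two follow by integrating Eqs. (2.6)–(2.8), (3.14) and (3.15) of Ref. [7], which requires only derivatives of the Euler beta function. The independent parametrizations of Ref. [12] give $-3.82$ and $-1.91$.

These inputs yield

$$
K_1=P_1-\beta_0c_3^{(1)}=-20.806,\qquad K_1'=-48.111,
$$

$$
K_2=P_2-\beta_1c_3^{(1)}-\beta_0\left[2c_3^{(2)}-\bigl(c_3^{(1)}\bigr)^2\right]=611.1,
$$

and hence $\lambda_0=8.639$, $\lambda_1=-22.055$ and $\omega=1793.8$. The ratios $C_i/C_3$ give

$$
\bigl(r_2^{(2)},\,r_2^{(2)\prime},\,r_2^{(3)}\bigr)=(48.119,\,-13.09,\,1343.2),\qquad
\bigl(r_L^{(2)},\,r_L^{(2)\prime},\,r_L^{(3)}\bigr)=(42.012,\,-9.04,\,1228.6).
$$

Equations (11) and (12) now determine the coefficients of $S_0,\dots,S_3$ in the table below. They hold for every flux and cut. The last two columns are the Taylor coefficients that multiply each row in Eq. (10), for two choices of phase space at fixed beam energy.

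| | $S_0$ | $S_1$ | $S_2$ | $S_3$ | weight, no cut | weight, $y>0.2$ |
|---|---|---|---|---|---|---|
| $T_2$ | 1 | $20/9$ | $59.568$ | $1732.9$ | $1$ | $0.77119$ |
| $DT_2$ | 0 | $-32/9$ | $-17.780$ | $540.2$ | $-5/8$ | $-0.13417$ |
| $D^2T_2$ | 0 | 0 | $42.272$ | $438.0$ | $21/32$ | $0.03133$ |
| $D^3T_2$ | 0 | 0 | 0 | $-854.8$ | $-85/128$ | $-0.00171$ |
| $T_L$ | 0 | $16/9$ | $49.057$ | $1472.0$ | $-1/4$ | $-0.26271$ |
| $DT_L$ | 0 | 0 | $-21.136$ | $-1031.3$ | $-1/16$ | $-0.04512$ |
| $D^2T_L$ | 0 | 0 | 0 | $427.4$ | $1/64$ | $0.00431$ |

Without a cut the weights come from

$$
\frac{m_+}{2m_-}=\frac{8+5D+D^2}{2(1+D)(4+D)},\qquad \frac{m_L}{2m_-}=\frac{2+D}{2(4+D)} .
$$

Summing the rows gives $\rho=1+4\langle a\rangle+87.48\langle a^2\rangle+1953.5\langle a^3\rangle$, which is Eq. (5). Changing between the two sets of two-loop parametrizations moves the last coefficient of Eq. (5) by about 0.01. Setting $D=0$ instead recovers Eq. (2), up to a small correction to that formula.²

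With the cut $y>0.2$ the sum is

$$
\rho=0.771+0.431\,\langle\alpha\rangle+2.36\,\langle\alpha^2\rangle+14.7\,\langle\alpha^3\rangle . \tag{13}
$$

The large coefficients in Eq. (5) thus come from small $y$, where $Y_+$ stays finite and $Y_-$ vanishes.

The averages also settle the choice of scale. Let $\ln\bar Q^2=\langle\ln Q^2\rangle$, and let $v$ be the variance of $\ln Q^2$. Then $\langle a\rangle=a(\bar Q^2)+\beta_0^2\,v\,a^3+O(a^4)$. One may therefore use $\alpha(\bar Q^2)$ throughout Eq. (5), provided that $30.5$ is replaced by $30.5+4.34\,v$.

It remains to relate $\epsilon$, which is defined by physical structure functions, to the usual ratio $x_1/x_0$. Let $\mathcal M_I(N,L)=\int dx\,x^{N-2}F_I(x,\mu^2e^L)$ and $a=a(\mu^2)$. Through second order $F_0$ and $F_1$ have the same kernel, and

$$
\mathcal M_I(N,L)=\mathcal M_I(N,0)\left[1+(aK_0+a^2K_1)L+\tfrac12a^2K_0(K_0-\beta_0)L^2\right].
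$$

In $\sigma_I$ we have $L=\ln x+\ln(\tau/\mu^2)$, and $\ln x$ acts as $\partial_N$ on this whole expression. Let $\ell_I$ and $v_I$ be the mean and variance of $L$ with the weight $Y_-F_I(x,\mu^2)$. Averaging and taking the logarithm gives, up to terms independent of $I$,

$$
\ln\sigma_I=\ln\mathcal M_I(2,0)+(k_0a+\lambda_0a^2)\,\ell_I-\tfrac12\beta_0k_0a^2\ell_I^2+\tfrac12k_0k_1a^2v_I+O(a^3).
$$

We choose $\mu$ so that $\ell_0+\ell_1=0$. Since $C_3$ cancels in $\mathcal M_1/\mathcal M_0$ at this order,

$$
\epsilon=\frac{x_1}{x_0}\exp\left[\left(-\tfrac89\alpha+0.540\,\alpha^2\right)\Delta'+1.321\,\alpha^2\Delta''+O(\alpha^3)\right],\qquad
\Delta(N)=\ln\left|\frac{q_1(N)}{q_0(N)}\right| . \tag{14}
$$

This is a second effect absent from Eq. (2): the isovector and isoscalar distributions are concentrated at different $x$ and so probe different $Q^2$. The complete NLO correction for total cross sections, linearized in $x_1/x_0$, is

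$$
\delta R^-=\frac{x_1}{x_0}\left[\left(1-\frac73s_W^2\right)\left(1-\frac89\frac{\alpha_s}{\pi}\Delta'\right)+2\,\frac{\alpha_s}{\pi}\left(\frac12-s_W^2\right)\right]. \tag{15}
$$

We now estimate the effect for iron, first without nuclear binding. We use the inputs of Ref. [3] at $Q^2=20\ {\rm GeV}^2$. The fractional neutron excess is $0.0574$. For the proton, $x_1/x_0$ is $0.457$ at leading order (LO) and $0.434$ at second order. We take $s_W^2=0.2227$ and $\alpha_s=0.205$, set $\langle\alpha^n\rangle=\alpha^n$, and linearize in $\epsilon$ as Ref. [3] does.

For the shapes we use the benchmark distributions $xu_v\propto x^{0.8}(1-x)^3$ and $xd_v\propto x^{0.8}(1-x)^4$ [17]. They give $|q_1/q_0|\propto(N+1.4)/(N+6.2)$, so $\Delta'=0.172$ and $\Delta''=-0.072$. These numbers are scale independent at NLO. The exponential in Eq. (14) is then $0.990$. The shifts from the LO value $\delta R^-=-0.0126$ are:

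| Calculation | Shift of $\delta R^-$ |
|---|---|
| Fixed scale, second order, formula of Ref. [3] | $+0.8\times10^{-4}$ |
| Fixed scale, third order, Eq. (2) | $+0.3\times10^{-4}$ |
| Eqs. (4), (5) and (14), second order | $-4.6\times10^{-4}$ |
| The same, with the third-order term of $\rho$ | $-5.7\times10^{-4}$ |

The first line agrees with the near cancellation reported in Ref. [3]. The last two show that it does not survive the integration over phase space.

Next we include nuclear effects. The derivation of Eqs. (4), (5) and (14) used no nuclear model, and it allows $x>1$. Binding, Fermi motion, the isovector EMC effect [18], charge symmetry violation and a strange asymmetry therefore enter only through $\epsilon$ and the averages $\langle\alpha^n\rangle$.

In the convolution model of Ref. [3], the ratio $x_1/x_0$ is multiplied by $1.055$. This is approximately a relative rescaling of $x$, so it also raises $\Delta'$ by about $0.05$, which reduces $|\epsilon|$ by 0.3%. The combined QCD and nuclear shift of the mixing angle extracted from total cross sections becomes

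$$
\Delta s_W^2\simeq-0.0013 ,
$$

compared with $-0.00065$ in Ref. [3]. Both values are measured from the fixed-scale LO formula.

This estimate should not be added to the NuTeV result. That analysis used $Q^2$-dependent distributions, a cut on hadronic energy and different $\nu$ and $\bar\nu$ fluxes, and Eq. (13) shows how much a cut matters. The estimate also inherits the nuclear uncertainty of $x_1/x_0$, which may exceed the corrections found here [18]. Finally, without a cut the region of small $\nu$ gives power corrections to $\rho$ of order $1\ {\rm GeV}/E$. We have not calculated them, and at fixed-target energies they can compete with the third-order term.

In summary, we have integrated the PW asymmetries over phase space without introducing an average scale. Equations (8) and (10) give the QCD factor $\rho$ to all orders for any nucleus, flux and hadronic energy cut, and we have evaluated it through $\alpha_s^3$. For total cross sections its coefficients are $1$, $5.467$ and $30.5$, in place of the fixed-scale values $4/9$, $2.36$ and $16.1$. The perturbative correction for iron is then comparable to the binding and Fermi motion correction and has the same sign.

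---

¹ Like Ref. [6], we omit the three-loop NC diagrams in which only the vector current attaches to a closed quark loop. They are proportional to $s_W^2q_1$ and do not affect $\rho$ or $\epsilon$. They would multiply the term $s_W^2/3$ in Eq. (4) by $1+\kappa\langle\alpha^3\rangle$, with a constant $\kappa$ that we have not computed. Even $|\kappa|=10$ would change $\delta R^-$ by only 0.04% in our example.

² At $D=0$ we obtain $1+\frac{16}{9}a+37.616\,a^2+1036.0\,a^3$. Equation (4.4) of Ref. [6], with Eq. (4.20) of Ref. [7], has $37.730$ and $1027.8$. The two series differ by the ratio of the even-$N$ to the odd-$N$ function $C_3$, which is $1-0.114\,a^2+8.43\,a^3$. Reference [6] uses the even-$N$ function (see its footnote 3), whereas both the NC structure function $F_3$ and the CC sum $F_3^\nu+F_3^{\bar\nu}$ require the odd-$N$ one [11].

## References

1. E. A. Paschos and L. Wolfenstein, Phys. Rev. D **7**, 91 (1973).
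2. G. P. Zeller et al., Phys. Rev. Lett. **88**, 091802 (2002).
3. S. A. Kulagin, arXiv:hep-ph/0406220.
4. S. Davidson, S. Forte, P. Gambino, N. Rius and A. Strumia, JHEP **0202**, 037 (2002).
5. K. S. McFarland and S. Moch, arXiv:hep-ph/0306052.
6. S. Moch, M. Rogal and A. Vogt, Nucl. Phys. B **790**, 317 (2008), arXiv:0708.3731.
7. J. Davies, S. Moch, J. A. M. Vermaseren and A. Vogt, arXiv:1606.08907.
8. I. Hinchliffe and C. H. Llewellyn Smith, Phys. Lett. B **70**, 247 (1977).
9. B. A. Dobrescu and R. K. Ellis, arXiv:hep-ph/0310154.
10. S. Kretzer and M. H. Reno, arXiv:hep-ph/0307023; S. Kretzer et al., arXiv:hep-ph/0312322.
11. S. Moch and M. Rogal, Nucl. Phys. B **782**, 51 (2007), arXiv:0704.1740.
12. W. L. van Neerven and A. Vogt, arXiv:hep-ph/9907472.
13. R. Belusevic and D. Rein, Phys. Rev. D **38**, 2753 (1988).
14. Yu. L. Dokshitzer, G. Marchesini and G. P. Salam, Phys. Lett. B **634**, 504 (2006).
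15. S. A. Larin, P. Nogueira, T. van Ritbergen and J. A. M. Vermaseren, Nucl. Phys. B **492**, 338 (1997).
16. G. Curci, W. Furmanski and R. Petronzio, Nucl. Phys. B **175**, 27 (1980); S. Moch, J. A. M. Vermaseren and A. Vogt, Nucl. Phys. B **688**, 101 (2004).
17. W. Giele et al., arXiv:hep-ph/0204316.
18. I. C. Cloët, W. Bentz and A. W. Thomas, Phys. Rev. Lett. **102**, 252301 (2009).
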